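\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{axiom}{Axiom}

\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathfrak S}
\newcommand{\C}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\pnest}{\sqsubset}
\newcommand{\trans}{\pitchfork}
\newcommand{\gp}[3]{\langle #1,#2\rangle_{#3}}
\DeclareMathOperator{\diam}{diam}

\title{Linked functions, hierarchical hyperbolicity, and coarse injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Haettel, Hoda, and Petyt that every hierarchically hyperbolic space has an automorphism-invariant, coarsely injective metric in its quasi-isometry class. Any family of bounded integer-valued functions on a set determines a graph whose balls have the Helly property. We take the functions to be Gromov products in the hyperbolic spaces of the hierarchy, and use the realisation theorem to show that a component of this graph is quasi-isometric to the original space. The argument needs neither coarse medians nor approximation by cube complexes.
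\end{abstract}

\maketitle

\section{Introduction}

A proper cobounded action on an injective metric space gives a group many of the features of nonpositive curvature. Haettel, Hoda, and Petyt found such actions for mapping class groups, and for all hierarchically hyperbolic groups, by changing the metric on a hierarchically hyperbolic space \cite{HHP}. The purpose of this article is to obtain their theorem by a more direct route.

\subsection{The setting} ~

A \emph{hierarchically hyperbolic space} (HHS), in the sense of Behrstock, Hagen, and Sisto \cite{BHS1,BHS2}, is a quasigeodesic space $X$ with projections to a family of hyperbolic spaces $\C U$, indexed by a set $\s$. The projections serve as coordinates on $X$, and the \emph{realisation theorem} says which tuples of coordinates come from points. Precise statements are in Section~\ref{sub:background}.

Given $\delta\ge0$, call a metric space $(X,\sigma)$ \emph{$\delta$--coarsely injective} if, whenever points $x_i$ and radii $r_i\ge0$ satisfy $\sigma(x_i,x_j)\le r_i+r_j$ for all $i,j$, some point lies within $\delta$ of every closed ball $B(x_i,r_i)$. It is \emph{coarsely injective} if this holds for some $\delta$. A graph has the \emph{Helly property} if every family of pairwise intersecting balls in its vertex set has a common vertex. Families may be infinite, and graphs need not be locally finite.

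\subsection{The main result} ~

The following is \cite[Theorem~A]{HHP}, with an explicit constant.

\begin{mthm}[Corollary~\ref{cor:main}] \label{mthm:metric}
For every hierarchically hyperbolic space $(X,\s)$ with metric $d$, there is a $4$--coarsely injective metric $\sigma$ on $X$ that is quasi-isometric to $d$ and is preserved by all automorphisms of $(X,\s)$.
\end{mthm}

We obtain $\sigma$ by pulling back the metric of a graph.

\begin{mthm}[Theorem~\ref{thm:graph}] \label{mthm:graph}
For every hierarchically hyperbolic space $(X,\s)$, there are a connected graph $\Gamma$ with the Helly property, an action of the automorphism group of $(X,\s)$ on $\Gamma$, and an equivariant quasi-isometry $X\to\Gamma$ with $1$--dense image.
\end{mthm}

Here is the idea. Let $\HH$ be a family of bounded functions $X\to\Z$. A \emph{linked function} prescribes a value for each member of $\HH$, in such a way that any \emph{two} of the resulting inequalities can be satisfied by a point of $X$. Join two linked functions by an edge if they differ by at most $R$ everywhere. For formal reasons, this graph has the Helly property, whatever $\HH$ and $R$ may be.

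For an HHS, we let $\HH$ consist of rounded Gromov products in the spaces $\C U$. A linked function at finite distance from $X$ then picks out a point in each $\C U$. The hypothesis of the realisation theorem involves only two domains at a time, so it can be read off from the definition of a linked function. Realisation gives a point of $X$ that approximates the linked function. The error does not involve $R$, so we can choose $R$ afterwards to make it a single edge.

\subsection{Consequences for groups} ~

By Theorem~\ref{mthm:metric}, a hierarchically hyperbolic group acts properly and coboundedly on a coarsely injective space. Together with work of Lang \cite{Lang}, this is all that is used in \cite[\S3.2]{HHP} to show that such groups are semihyperbolic and have finitely many conjugacy classes of finite subgroups. The graph in Theorem~\ref{mthm:graph} cannot always be taken to be locally finite, since Hughes and Valiunas have found a hierarchically hyperbolic group that is not a Helly group \cite{HV}.

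\subsection{Comparison to the work of Haettel--Hoda--Petyt and Petyt--Zalloum} ~

We know of two earlier proofs of Theorem~\ref{mthm:metric}; both are surveyed in \cite{Sisto}. In \cite{HHP}, following Bowditch \cite{Bowditch}, the metric is defined as a supremum over quasi-median maps to the real line. The hardest step is to show that it is weakly roughly geodesic. This is done by approximating intervals by CAT(0) cube complexes \cite{BHS3} and gluing maps along chains of hyperplanes. The balls are then shown to be hierarchically quasiconvex, using \cite{RST}, and a coarse Helly theorem is proved for such sets.

The second proof, which is the closest to ours, is due to Petyt and Zalloum \cite{PZ}. They develop a generalisation of Sageev's construction in which distance is measured by a chosen system of chains of walls. They show that the dual space is a Helly graph if all chains are allowed, and is coarsely injective if the system is \emph{gluable}. They then construct a suitable system for each space whose finite hulls are approximated by cube complexes, a class that contains HHSs by \cite{BHS3}.

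Both proofs therefore rest on cubical approximation, and on the coarse median, which is itself built using the realisation theorem. Of these we keep only the realisation theorem. Our metric comes from a graph, so there are no chains to glue, and the Helly property is exact and is proved before any geometry enters. On the other hand, \cite{HHP} and \cite{PZ} contain further results, about coarse median spaces and their median-preserving isometries, that we do not address.

Several of our ingredients have precedents. Linked functions are a variant of de Groot's maximal linked systems \cite{deGroot} and of Sageev's ultrafilters \cite{Sageev}. Proposition~\ref{prop:helly} is the classical argument that an edge-preserving majority operation forces balls to have the Helly property \cite{JMP,Bandelt}, combined with compactness; see also \cite{BV}. The level sets of our functions are essentially the \emph{curtains} of Petyt, Spriano, and Zalloum, described in \cite{Zalloum}. The choice of point in Lemma~\ref{lem:centre} is modelled on that of Chepoi, Dragan, and Vax\`es \cite{CDV}, and choosing a point in each $\C U$ and then applying realisation is a standard strategy, used in both \cite{BHS3} and \cite{HHP}. Finally, Tang uses uniqueness and realisation to show that an HHS is quasi-isometric to a Rips graph of its consistent tuples \cite{Tang}. Our graph is similar, with linked functions in place of consistent tuples. The point of this replacement is that linked functions are exactly closed under a median operation.

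\subsection{Structure of the article} ~

Section~\ref{sec:helly} defines linked functions and proves the Helly property. In Section~\ref{sec:hhs}, we recall what we need about HHSs, show that linked functions are approximated by points, and deduce Theorems~\ref{mthm:metric} and~\ref{mthm:graph}.

\section{Linked functions and the Helly property} \label{sec:helly}

In this section, $X$ is any nonempty set and $\HH$ is any set of bounded functions $X\to\Z$.

\subsection{Construction of a graph} ~

\begin{defi}[Linked function]
The \emph{halfspaces} of a function $z:\HH\to\Z$ are the sets
\[
\{h\ge z(h)\}=\{x\in X:h(x)\ge z(h)\} \quad\text{and}\quad \{h\le z(h)\}=\{x\in X:h(x)\le z(h)\},
\]
for $h\in\HH$. We say that $z$ is \emph{linked} if any two of its halfspaces intersect, and we write $Z$ for the set of linked functions.
\end{defi}

Each $x\in X$ gives a linked function $\hat x:h\mapsto h(x)$, because all halfspaces of $\hat x$ contain $x$. Also, if $z$ is linked, then $z(h)$ is a value taken by $h$, because the two halfspaces associated with $h$ intersect.

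\begin{defi}[The graph $\Gamma_R$]
For $z,w\in Z$, let $D(z,w)=\sup_{h\in\HH}|z(h)-w(h)|\in[0,\infty]$. For $R\ge0$, let $\Gamma_R$ be the graph with vertex set $Z$ in which distinct $z$ and $w$ are adjacent when $D(z,w)\le R$.
\end{defi}

Suppose that a group $G$ acts on $X$, and that $h\circ g\in\HH$ for all $h\in\HH$ and $g\in G$. Set $(gz)(h)=z(h\circ g)$. The halfspaces of $gz$ are the $g$--translates of those of $z$, so this defines an action on $Z$. It preserves $D$, and hence $\Gamma_R$, and the map $x\mapsto\hat x$ is equivariant.

\subsection{The Helly property} ~

Given $z_1,z_2,z_3:\HH\to\Z$, let $m(z_1,z_2,z_3)$ be the function whose value at $h$ is the median of the three integers $z_i(h)$.

\begin{lem} \label{lem:median}
The set $Z$ is closed under $m$, and is compact in the topology of pointwise convergence.
\end{lem}

\begin{proof}
Let $z=m(z_1,z_2,z_3)$, where $z_i\in Z$. For each $h$, at least two indices $i$ have $z_i(h)\ge z(h)$, and at least two have $z_i(h)\le z(h)$. Thus each halfspace of $z$ contains a halfspace of $z_i$ for at least two values of $i$. Given two halfspaces of $z$, some value of $i$ works for both, so they intersect.

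The set $Z$ lies in the product $\prod_{h\in\HH}h(X)$ of finite sets, which is compact and Hausdorff. It is closed there, since it is defined by conditions that each involve at most two coordinates.
\end{proof}

\begin{prop} \label{prop:helly}
For every $R\ge0$, the graph $\Gamma_R$ has the Helly property.
\end{prop}

\begin{proof}
For an integer $n\ge0$, the ball $B(z,n)$ consists of the endpoints $z_n$ of sequences $z=z_0,\dots,z_n$ in $Z$ with $D(z_k,z_{k+1})\le R$ for all $k$.

We first check that balls are convex, in the sense that $m(u,v,w)\in B(z,n)$ whenever $u,v\in B(z,n)$ and $w\in Z$. Take sequences $(u_k)$ and $(v_k)$ as above, from $z$ to $u$ and to $v$. If each of three numbers changes by at most $R$, then so does their median. Hence $m(u_k,v_k,w)$ is such a sequence from $m(z,z,w)=z$ to $m(u,v,w)$.

Now let $B_1,\dots,B_l$ be pairwise intersecting balls, with $l\ge3$. By induction on $l$, there is a vertex $w_i\in\bigcap_{j\ne i}B_j$ for each $i\in\{1,2,3\}$. Every $B_j$ contains at least two of the $w_i$, so it contains $m(w_1,w_2,w_3)$.

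To pass to infinite families, it suffices to show that balls are compact. The set $\Delta=\{(u,v):D(u,v)\le R\}$ is closed in $Z\times Z$, and $B(z,n+1)$ is the projection of $\Delta\cap(B(z,n)\times Z)$ to the second factor. Compactness follows by induction on $n$.
\end{proof}

\section{Linked functions and coarse injectivity in HHSs} \label{sec:hhs}

We now apply Section~\ref{sec:helly} to an HHS. The main step is Proposition~\ref{prop:dense}, which approximates linked functions by points.

\subsection{Background on hierarchical hyperbolicity} \label{sub:background} ~

In any metric space, write $\gp abp=\frac12(d(p,a)+d(p,b)-d(a,b))$ for the Gromov product. It lies in $[0,d(p,b)]$, it is $1$--Lipschitz in $a$, and it is at most the distance from $p$ to any geodesic between $a$ and $b$. Expanding the definition gives
\begin{equation} \label{eq:base}
\gp aqp-\gp bqp=\gp aqb-\gp apb,
\end{equation}
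and the case $q=b$ reads
\begin{equation} \label{eq:sum}
\gp abp+\gp apb=d(p,b).
\end{equation}

Fix an HHS $(X,\s)$ with metric $d$. The complete definition is \cite[Definition~1.1]{BHS2}; we list only the parts that we use, following the conventions of \cite[\S3.1]{HHP}. There is a constant $E\ge1$ for which the following hold.
\begin{itemize}
\item Any two points of $X$ are joined by an $(E,E)$--quasigeodesic.
\item For each \emph{domain} $U\in\s$, there is a geodesic space $(\C U,d_U)$ that is $E$--hyperbolic: all $a,a',b,o\in\C U$ satisfy $\gp a{a'}o\ge\min\{\gp abo,\gp b{a'}o\}-E$.
\item There are $(E,E)$--coarsely Lipschitz, $E$--coarsely onto projections $X\to\C U$, which we write as $x\mapsto x_U$.
\item Two distinct domains are either orthogonal, transverse ($U\trans V$), or properly nested one in the other ($U\pnest V$). If $U\trans V$ or $U\pnest V$, there is a nonempty set $\rho^U_V\subset\C V$ of diameter at most $E$. If $U\pnest V$, there is also a map $\rho^V_U$ from $\C V$ to the nonempty subsets of $\C U$.
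\end{itemize}
If the projections are given as set-valued maps, we choose a point $x_U$ in each image and enlarge $E$.

\begin{defi}[Consistent tuple]
A tuple $(b_U)\in\prod_{U\in\s}\C U$ is \emph{$\kappa$--consistent} if
\begin{align*}
\min\{d_U(b_U,\rho^V_U),\ d_V(b_V,\rho^U_V)\}&\le\kappa \quad\text{for all }U\trans V,\\
\min\{d_V(b_V,\rho^U_V),\ \diam(\{b_U\}\cup\rho^V_U(b_V))\}&\le\kappa \quad\text{for all }U\pnest V.
\end{align*}
\end{defi}

\begin{axiom}[Consistency]
The tuple $(x_U)$ is $E$--consistent for every $x\in X$.
\end{axiom}

\begin{axiom}[Bounded geodesic image]
If $U\pnest V$, then every geodesic $\gamma\subset\C V$ with $d_V(\gamma,\rho^U_V)>E$ has $\diam\rho^V_U(\gamma)\le E$.
\end{axiom}

\begin{axiom}[Uniqueness]
For each $r$ there is a number $\theta_u(r)$ such that $d(x,y)\le\theta_u(r)$ whenever $d_U(x_U,y_U)\le r$ for all $U\in\s$.
\end{axiom}

The remaining axioms enter only through the next theorem, which was part of the original definition of an HHS \cite{BHS1}. It is the only result about HHSs that we quote.

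\begin{thm}[Realisation, {\cite[Theorem~3.1]{BHS2}}] \label{thm:realisation}
For each $\kappa\ge E$ there is a number $\theta_e(\kappa)$ with the following property. For every $\kappa$--consistent tuple $(b_U)$, some $y\in X$ has $d_U(y_U,b_U)\le\theta_e(\kappa)$ for all $U\in\s$.
\end{thm}

Let $G$ be the automorphism group of $(X,\s)$. It acts on $X$ and on $\s$, and each $g\in G$ induces isometries $g:\C U\to\C(gU)$ that commute with the projections. We need only the coarse form of this, namely
\begin{equation} \label{eq:aut}
d_{gU}\big(g(x_U),(gx)_{gU}\big)\le E \quad\text{for all }g\in G,\ U\in\s,\ x\in X,
\end{equation}
which is unaffected by the choice of points made for set-valued projections.

\subsection{Gromov products as coordinates} ~

For $U\in\s$ and $p,q\in\C U$, define a bounded function $h_{p,q}:X\to\Z$ by
\[
h_{p,q}(x)=\big\lfloor\gp{x_U}qp\big\rfloor.
\]
Roughly, it records how far along a geodesic from $p$ to $q$ the point $x_U$ projects. Let $\HH$ be the set of all functions $h_{p,q}\circ g$, as $U$, $p$, $q$, and $g\in G$ vary. From now on, $Z$, $D$, and $\Gamma_R$ refer to this family. By \eqref{eq:aut}, for every $h\in\HH$ there are $U\in\s$ and $p,q\in\C U$ such that
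\begin{equation} \label{eq:near}
|h(x)-\gp{x_U}qp|\le E+1 \quad\text{for all }x\in X.
\end{equation}

\begin{lem} \label{lem:compare}
For all $x,y\in X$ and $U\in\s$, we have
\[
d_U(x_U,y_U)-1\le D(\hat x,\hat y)\le Ed(x,y)+3E+2.
\]
\end{lem}

\begin{proof}
The function $h_{x_U,y_U}$ takes the values $0$ at $x$ and $\lfloor d_U(x_U,y_U)\rfloor$ at $y$, which gives the lower bound. The upper bound follows from \eqref{eq:near}, because projections are $(E,E)$--coarsely Lipschitz.
\end{proof}

\subsection{Linked functions are close to points} ~

Throughout this subsection, fix $z\in Z$ such that $D(z,\hat x)<\infty$ for some $x\in X$, and set $c=4E+2$. We begin by locating $z$ in each hyperbolic space. This is our only use of hyperbolicity.

\begin{lem} \label{lem:centre}
For each $U\in\s$ there is a point $b_U\in\C U$ such that, for every $p\in\C U$, the set
\[
S_U(p)=\{x\in X:\gp{x_U}p{b_U}\le c\}
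\]
contains a halfspace of $z$.
\end{lem}

\begin{proof}
Take $x\in X$ with $D(z,\hat x)<\infty$, and let $o=x_U$. Since $h_{o,q}(x)=0$ for all $q\in\C U$, the integers $z(h_{o,q})$ are bounded above. Fix $q$ for which $T=z(h_{o,q})$ is maximal. As $T$ is a value of $h_{o,q}$, it lies in $[0,d_U(o,q)]$. Let $b=b_U$ be the point at distance $T$ from $o$ on a geodesic from $o$ to $q$, so that $\gp bqo=T$.

Let $p\in\C U$ and $t=z(h_{b,p})$. It suffices to show that $t\le4E+1$, for then $S_U(p)$ contains the halfspace $\{h_{b,p}\le t\}$.

Because $z$ is linked, the halfspace $\{h_{b,p}\ge t\}$ meets $\{h_{o,q}\ge T\}$. Let $a\in\C U$ be the projection of a point of the intersection. The same halfspace also meets $\{h_{o,a}\le z(h_{o,a})\}$; let $a'$ be the projection of a point of that intersection. Maximality of $T$ gives $z(h_{o,a})\le T$, so
\[
\gp apb\ge t,\qquad \gp{a'}pb\ge t,\qquad \gp aqo\ge T,\qquad \gp a{a'}o\le T+1.
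\]
By hyperbolicity, $\gp abo\ge\min\{\gp aqo,\gp qbo\}-E\ge T-E$. Hence $\gp aob\le E$ by \eqref{eq:sum}, and also
\[
\gp b{a'}o\ge\min\{T-E,\gp a{a'}o\}-E\ge\gp a{a'}o-2E-1.
\]
Now \eqref{eq:base} yields
\[
\gp a{a'}b=\gp aob+\gp a{a'}o-\gp b{a'}o\le3E+1.
\]
A last application of hyperbolicity gives $t\le\min\{\gp apb,\gp{a'}pb\}\le\gp a{a'}b+E\le4E+1$.
\end{proof}

Since $z$ is linked, any two of the sets $S_U(p)$ intersect, even if they come from different domains. This lets us transfer consistency from points of $X$ to the tuple $(b_U)$.

\begin{lem} \label{lem:consistent}
The tuple $(b_U)_{U\in\s}$ is $(3E+c)$--consistent.
\end{lem}

\begin{proof}
If $x\in S_U(p)$ and $a$ lies on a geodesic from $x_U$ to $b_U$, then \eqref{eq:sum} gives
\begin{equation} \label{eq:behind}
d_U(p,a)\ge\gp{x_U}{b_U}p\ge d_U(p,b_U)-c.
\end{equation}

\medskip\noindent\underline{Case 1.} $U\trans V$.

Pick $p\in\rho^V_U$, $p'\in\rho^U_V$, and $x\in S_U(p)\cap S_V(p')$. By consistency for $x$, we may assume after swapping $U$ and $V$ that $d_U(x_U,\rho^V_U)\le E$. Then $d_U(p,x_U)\le2E$, and \eqref{eq:behind} with $a=x_U$ shows that $d_U(b_U,\rho^V_U)\le d_U(b_U,p)\le2E+c$.

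\medskip\noindent\underline{Case 2.} $U\pnest V$.

We may assume that $d_V(b_V,\rho^U_V)>2E+c$. Pick $p\in\rho^V_U(b_V)$, $p'\in\rho^U_V$, and $x\in S_U(p)\cap S_V(p')$. Let $\gamma$ be a geodesic from $x_V$ to $b_V$. Applying \eqref{eq:behind} in $\C V$ gives $d_V(p',\gamma)>2E$, so $d_V(\gamma,\rho^U_V)>E$. Bounded geodesic image and consistency for $x$ now give
\[
\diam\rho^V_U(\gamma)\le E \quad\text{and}\quad \diam(\{x_U\}\cup\rho^V_U(x_V))\le E.
\]
Both $p$ and $\rho^V_U(x_V)$ lie in $\rho^V_U(\gamma)$, so $d_U(p,x_U)\le2E$. As before, \eqref{eq:behind} shows that $d_U(b_U,p)\le2E+c$. Therefore $\diam(\{b_U\}\cup\rho^V_U(b_V))\le3E+c$.
\end{proof}

Set $\theta=\theta_e(3E+c)$ and $R_0=\theta+c+2E+2$. These constants do not depend on $z$.

\begin{prop} \label{prop:dense}
If $z\in Z$ has $D(z,\hat x)<\infty$ for some $x\in X$, then $D(z,\hat y)\le R_0$ for some $y\in X$.
\end{prop}

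\begin{proof}
By Lemma~\ref{lem:consistent} and Theorem~\ref{thm:realisation}, there is $y\in X$ with $d_U(y_U,b_U)\le\theta$ for all $U$. Let $h\in\HH$, take $U,p,q$ as in \eqref{eq:near}, and write $s=\gp{b_U}qp$. Then $|h(y)-s|\le\theta+E+1$.

By \eqref{eq:base} and \eqref{eq:near}, we have $h\le s+c+E+1$ on $S_U(q)$, and $h\ge s-c-E-1$ on $S_U(p)$. Each of these two sets contains a halfspace of $z$, so the first meets $\{h\ge z(h)\}$ and the second meets $\{h\le z(h)\}$. It follows that $|z(h)-s|\le c+E+1$, and so $|z(h)-h(y)|\le R_0$.
\end{proof}

\subsection{Coarse injectivity} ~

We can now choose the scale of the graph. Let $R=\max\{R_0,\,2E^2+3E+2\}$.

\begin{thm} \label{thm:graph}
The vertices $\hat x$, for $x\in X$, lie in a single component $\Gamma$ of $\Gamma_R$. The graph $\Gamma$ has the Helly property, $G$ acts on it, and $x\mapsto\hat x$ is an equivariant quasi-isometry $X\to\Gamma$ whose image is $1$--dense in the vertex set.
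\end{thm}

\begin{proof}
Let $x,y\in X$. Subdividing a quasigeodesic gives a sequence from $x$ to $y$ with at most $Ed(x,y)+E^2+1$ steps, each of length at most $2E$. By Lemma~\ref{lem:compare} and the choice of $R$, consecutive terms give equal or adjacent vertices. Thus $\hat x$ and $\hat y$ lie in the same component $\Gamma$, and
\[
d_\Gamma(\hat x,\hat y)\le Ed(x,y)+E^2+1.
\]
The action of $G$ on $\Gamma_R$ from Section~\ref{sec:helly} makes $x\mapsto\hat x$ equivariant, so it preserves $\Gamma$. The Helly property is Proposition~\ref{prop:helly}.

Every vertex $z$ of $\Gamma$ has $D(z,\hat x)\le R\,d_\Gamma(z,\hat x)<\infty$. By Proposition~\ref{prop:dense}, it is therefore equal or adjacent to a vertex in the image of $X$.

It remains to bound $d(x,y)$ from above. Let $n=\max\{1,d_\Gamma(\hat x,\hat y)\}$, and take vertices $\hat x=z_0,\dots,z_n=\hat y$ with $D(z_k,z_{k+1})\le R$. Choose $y_k\in X$ with $D(z_k,\hat y_k)\le R$, taking $y_0=x$ and $y_n=y$. Then $D(\hat y_k,\hat y_{k+1})\le3R$, so Lemma~\ref{lem:compare} and the uniqueness axiom give $d(y_k,y_{k+1})\le\theta_u(3R+1)$. Summing, we obtain
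\[
d(x,y)\le\theta_u(3R+1)\max\{1,d_\Gamma(\hat x,\hat y)\}. \qedhere
\]
\end{proof}

Define $\sigma(x,y)=\max\{1,d_\Gamma(\hat x,\hat y)\}$ for distinct $x,y\in X$, and $\sigma(x,x)=0$. This is a metric, being the maximum of the discrete metric and a pseudometric.

\begin{cor} \label{cor:main}
The metric $\sigma$ is $G$--invariant, quasi-isometric to $d$, and $4$--coarsely injective.
\end{cor}

\begin{proof}
The first two properties are immediate from Theorem~\ref{thm:graph}. Suppose that $\sigma(x_i,x_j)\le r_i+r_j$ for all $i,j$, and let $n_i=\lceil r_i\rceil$. The balls $B(\hat x_i,n_i)$ of the graph $\Gamma$ intersect pairwise, so they share a vertex $z$. Choose $y\in X$ with $d_\Gamma(z,\hat y)\le1$. We show that $y$ is within $4$ of every ball $B_\sigma(x_i,r_i)$.

If $n_i\le1$, then $\sigma(y,x_i)\le2$. Otherwise, a geodesic from $\hat x_i$ to $z$ contains a vertex $w$ with $d_\Gamma(\hat x_i,w)\le n_i-2$ and $d_\Gamma(w,z)\le2$. Choose $y_i\in X$ with $d_\Gamma(w,\hat y_i)\le1$. Then $\sigma(x_i,y_i)\le n_i-1\le r_i$ and $\sigma(y_i,y)\le4$.
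\end{proof}

\end{document}
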